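\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\gtp}{{\sc Tree Partitioning}}
\newcommand{\btp}{{\sc Balanced Tree Partitioning}}
\newcommand{\csp}{{\sc Bipartite CSP}}
\newcommand{\stp}{{\sc Step Pairing}}
\newcommand{\NP}{\mbox{$\mathcal{NP}$}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}
\pagestyle{plain}
\title{The Complexity of Tree Partitioning:\\ Caterpillars, a Dichotomy, and the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\gtp\ asks whether an $n$-vertex tree can be divided into groups of prescribed sizes by cutting at most $k$ edges. In \btp\ the sizes are equal. An, Feng, Kanj, and Xia proved that these problems are \NP-complete on trees of maximum degree 3, $W[1]$-complete on trees of unbounded degree, and solvable in time $2^{\Oh(\sqrt n)}$.

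We show that \btp\ is both \NP-complete and $W[1]$-complete on caterpillars of maximum degree 3. This yields a dichotomy between polynomial time and \NP-hardness for all classes of trees closed under topological minors. Our reduction maps a 3-CNF formula with $m$ clauses to a caterpillar with $\Oh(m^2)$ vertices, so the power $1/2$ in the running time is optimal under the Satisfiability Hypothesis. Finally, for every $\eps>0$ there is a constant $c$ such that, for $k\le\sqrt n/c$, we solve \gtp\ on all trees in time $\Oh((n/k^2)^{\eps k}n^c)$.
\end{abstract}

\section{Introduction}

\paragraph{{\bf Problem Definition and Motivation.}} This paper concerns the following problem.

\medskip\noindent\gtp\\
{\bf Given:} A tree $T$ on $n$ vertices, and positive integers $k,b,s_1,\ldots,s_b$\\
{\bf Parameter:} $k$\\
{\bf Question:} Can one delete at most $k$ edges of $T$ and distribute the resulting components among $b$ groups so that the $i$th group receives exactly $s_i$ vertices?

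\medskip\noindent
\btp\ is the case in which every $s_i$ equals $n/b$. It models the task of spreading a tree-shaped computation evenly over $b$ processors with little communication.

An, Feng, Kanj, and Xia~\cite{an} proved three theorems about these problems: \NP-completeness for maximum degree 3, $W[1]$-completeness, and a $2^{\Oh(\sqrt n)}$ time bound. Their first reduction uses large, nearly complete binary trees, and their second uses large stars. This leaves open whether bounded degree makes the problems fixed-parameter tractable, which classes of trees are easy, and whether the time bound is close to optimal.

\paragraph{{\bf Our Results.}} We strengthen or complement each of the three theorems.
\begin{itemize}
\item[(A)] \btp\ is \NP-complete on caterpillars of maximum degree 3 (Theorem~\ref{thm:np}). More generally, take any class of trees closed under topological minors. Both problems are \NP-hard on the class if it contains all degree-3 caterpillars, all spiders, or all trees of diameter at most 4. Otherwise, both are solvable in polynomial time (Theorem~\ref{thm:dichotomy}).

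\item[(B)] \btp\ is $W[1]$-complete on degree-3 caterpillars (Theorem~\ref{thm:w1}). Up to constant factors in the exponent and in the parameter, this special case is as hard as \gtp\ on all trees (Theorem~\ref{thm:equiv}).

\item[(C)] Under the Satisfiability Hypothesis, there is no $2^{\Oh(n^{1/2-\eps})}$-time algorithm, even for balanced instances on degree-3 caterpillars (Theorem~\ref{thm:lower}). On the other hand, for every $\eps>0$ there is a $c$ such that \gtp\ is solvable in time $\Oh((n/k^2)^{\eps k}n^c)$ for $k\le\sqrt n/c$, and in time $\Oh(n^{\eps k+c})$ for all $k$ (Theorem~\ref{thm:algo}).
\end{itemize}
The bounds in (C) do not decide whether time $2^{o(\sqrt n)}$ is possible when $k=\Omega(\sqrt n)$. We leave this question open.

\paragraph{{\bf Related Work and Our Contributions.}}
Feldmann and Foschini~\cite{ff} proved that \btp\ is \NP-hard on trees of maximum degree 5 and on trees of diameter 4. Their degree bound was lowered to 3 in~\cite{an}. These reductions start from {\sc 3-Partition} and represent each number by a subtree that is expensive to split. A degree-3 caterpillar has no such subtrees, since it can be divided into two groups of any sizes with two cuts. Indeed, Fernandes, Schmidt, and Taraz~\cite{fst} give a constant-factor approximation on bounded-degree trees of linear diameter, which include these caterpillars. Our reduction instead stores information in the positions of the cuts modulo the group size.

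Van Bevern et al.~\cite{bevern} proved $W[1]$-hardness on forests, using the hardness of {\sc Unary Bin Packing}~\cite{jkms}. Their parameter is the number of groups, and the number of components in their instances is unbounded. The reduction in~\cite{an} handles trees and the parameter $k$, but needs unbounded degree. Like that reduction, ours uses numerical offsets to determine which components can share a group.

Two preprints of October 2026~\cite{claude,openai} refute the Exponential Time Hypothesis. Following~\cite{sh}, we therefore base our lower bounds on the older Satisfiability Hypothesis of Stearns and Hunt~\cite{stearns}. The refutations rest on fast evaluation of tensor networks, and so does our algorithm. We prove the version of this tool that we need (Lemma~\ref{lem:network}), but claim no novelty for it. Our contribution is to express \gtp\ as a small enough network. For comparison, the dynamic program of~\cite{an} ranges over partitions into at most $b$ parts, and there are $(n/k^2)^{\Theta(k)}$ of these when $b=k+1$ and $k\le\sqrt n/2$. Koana, Kumabe, and Nederlof~\cite{kkn} have used the refutations to solve {\sc Set Cover} with small sets, and {\sc Hamiltonicity}, in subexponential time.

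\section{Preliminaries}

\paragraph{{\bf Trees, Caterpillars and Spiders.}}
We write $[\ell]=\{1,\ldots,\ell\}$. In a rooted tree $T$, the subtree formed by $v$ and its descendants is $T_v$, and $|T_v|$ is its number of vertices. A \emph{caterpillar} consists of a path, its \emph{spine}, and leaves adjacent to the spine, its \emph{hairs}. A \emph{degree-3} caterpillar has maximum degree at most 3. A \emph{spider} is a tree with at most one vertex of degree greater than 2. A class $\mathcal C$ of trees is \emph{closed under topological minors} if a tree belongs to $\mathcal C$ whenever one of its subdivisions is a subtree of a member of $\mathcal C$. Bounding the degree, the diameter, or the pathwidth gives such a class.

\paragraph{{\bf Cuts and Groups.}}
Cutting $j$ edges of a tree leaves $j+1$ components, so we may count components instead of cuts. We assume that $\sum_i s_i=n$ and $b\le k+1$, as otherwise the answer is no. A balanced instance is written $(T,k,b)$.

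\paragraph{{\bf Constraint Satisfaction and Complexity.}}
An instance of \csp\ has \emph{left} and \emph{right} variables over the domain $\{0,\ldots,q-1\}$, where $q\ge2$ is given in unary, and has $m\ge1$ constraints. Constraint $c\in[m]$ names one left variable, one right variable, and a set $R_c$ of allowed pairs of values. The question is whether some assignment satisfies all constraints.

The \emph{Satisfiability Hypothesis} (SH)~\cite{stearns,sh} states that there is no $\eps>0$ for which {\sc CNF-SAT} on inputs of length $L$ can be solved in time $\Oh(2^{L^{1-\eps}})$. For parameterized reductions and the class $W[1]$, see~\cite{df}.

\section{\NP-completeness on Degree-3 Caterpillars and a Dichotomy}

\subsection{The Reduction}

We reduce from \csp\ through an intermediate problem, \stp. An instance consists of integers $r,w\ge1$, sets $X_0,\ldots,X_{2r}\subseteq\{0,\ldots,w\}$ with $X_0=X_{2r}=\{0\}$, and a partition of $[2r]$ into $r$ \emph{pairs}. A choice of elements $x_j\in X_j$ has \emph{steps} $d_j=x_j-x_{j-1}$, for $j\in[2r]$. The question is whether some choice satisfies $d_i+d_j=0$ for every pair $\{i,j\}$.

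\begin{lemma}\label{lem:csp}
An instance of \csp\ can be transformed in polynomial time into an equivalent instance of \stp\ with $r=2m$ and $w=q^2-1$.
\end{lemma}

\begin{proof}
For each $c\in[m]$, put
\begin{align*}
X_{4c-3}&=\{0,1,\ldots,q-1\}, & X_{4c-2}&=\{y+qz\mid (y,z)\in R_c\},\\
X_{4c-1}&=\{0,q,\ldots,(q-1)q\}, & X_{4c}&=\{0\}.
\end{align*}
Order the constraints at each variable cyclically. Let $c^L$ and $c^R$ be the successors of $c$ at its left and right variable. The pairs are $\{4c-1,4c^L-3\}$ and $\{4c,4c^R-2\}$, for $c\in[m]$. They partition $[4m]$ because both successor maps are permutations.

Any choice of elements can be written as $x_{4c-3}=y_c$, $x_{4c-2}=y'_c+qz'_c$, and $x_{4c-1}=qz_c$, where all four values lie in the domain and $(y'_c,z'_c)\in R_c$. The steps $d_{4c-3},\ldots,d_{4c}$ are then
\[
y_c,\qquad y'_c-y_c+qz'_c,\qquad q(z_c-z'_c)-y'_c,\qquad -qz_c .
\]
Consider the equation of each pair first modulo $q$, and then over the integers. The equation of $\{4c-1,4c^L-3\}$ holds exactly when $y_{c^L}=y'_c$ and $z_c=z'_c$. The equation of $\{4c,4c^R-2\}$ holds exactly when $y'_{c^R}=y_{c^R}$ and $z'_{c^R}=z_c$. Together, the equations say that $(y_c,z_c)=(y'_c,z'_c)\in R_c$ for all $c$, and that all constraints at a variable give it the same value. \qed
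\end{proof}

Now fix an instance of \stp. Put
\[
D=2w+1,\quad s=5(2r+1)D,\quad b=10(2r+1),\quad n=bs,\quad k=b+r-1 .
\]
Note that $s$ is odd, $n$ is even, and $k<s$. If $\{i,j\}$ is the $\ell$th pair and $i<j$, let $\alpha_i=\ell D$ and $\alpha_j=-\ell D$. The \emph{phase} of an element $x\in X_j$ is $(\alpha_1+\cdots+\alpha_j+x)\bmod s$. Let $\Phi_j$ be the set of phases of the elements of $X_j$. Then $\Phi_0=\Phi_{2r}=\{0\}$.

\begin{observation}\label{obs:phase}
The sets $\Phi_{j-1}$ and $\Phi_j$ are disjoint for each $j\in[2r]$. Moreover, choose $x_j\in X_j$ with phase $\phi_j$ for every $j$, and let $\theta_j=(\phi_j-\phi_{j-1})\bmod s$. Then $\theta_i+\theta_j\equiv0\pmod s$ if and only if $\{i,j\}$ is a pair and $d_i+d_j=0$.
\end{observation}

\begin{proof}
We have $\phi_j-\phi_{j-1}\equiv\alpha_j+d_j\pmod s$ and $0<|\alpha_j+d_j|\le rD+w<s/2$. This gives the first statement. It also shows that $\theta_i+\theta_j\equiv0$ exactly when $(\alpha_i+\alpha_j)+(d_i+d_j)=0$. The first summand is a multiple of $D$ and the second has absolute value less than $D$, so the sum vanishes exactly when both do. \qed
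\end{proof}

We construct a caterpillar $T$ on the vertex set $[n]$. Call the integers $0,\ldots,n$ \emph{positions}. A position is \emph{open} if it is even or belongs to one of the sets
\[
M_j=\{ts+\phi\mid t\in\{10j,\ldots,10(j+1)\},\ \phi\in\Phi_j\},\qquad 0\le j\le 2r .
\]
The spine consists of the open $p\in[n]$, in increasing order. Every other vertex $p$ is odd, and we attach it as a hair to the spine vertex $p+1$. Thus $T$ has maximum degree at most 3. For an open position $p$ with $0<p<n$, \emph{cutting at $p$} means cutting the edge from $p$ to the next spine vertex. This separates $\{1,\ldots,p\}$ from $\{p+1,\ldots,n\}$.

The idea is that an interval of length $s$ has one odd end. If both ends are open, then their common residue modulo $s$ is a phase allowed in that part of the spine. Every change of phase creates an interval of the wrong length, and the budget $k$ suffices only if these intervals complement each other in pairs.

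\begin{lemma}\label{lem:complete}
If the instance of \stp\ has a solution, then so does $(T,k,b)$.
\end{lemma}

\begin{proof}
Let $\phi_0,\ldots,\phi_{2r}$ be the phases of a solution. For each $j$, cut at the nonzero positions $ts+\phi_j$ with $10j\le t<10(j+1)$. For each $j\in[2r]$ with $\phi_{j-1}<\phi_j$, cut also at $10js+\phi_{j-1}\in M_{j-1}$. This produces one component of size $\theta_j$ for each $j\in[2r]$, and all other components have size $s$. By Observation~\ref{obs:phase}, $\theta_i+\theta_j=s$ for every pair $\{i,j\}$. We thus obtain $b$ groups of size $s$ from $b+r=k+1$ components. \qed
\end{proof}

For the converse, fix a solution of $(T,k,b)$. Its \emph{breakpoints} are $0$, $n$, and the positions at which it cuts the spine. Two consecutive breakpoints $p<p'$ are the \emph{ends} of the \emph{block} $\{p+1,\ldots,p'\}$. A block consists of one component that meets the spine, together with at most $k$ hairs that were cut off. Its size is therefore at most $s+k<2s$. A block is \emph{regular} if its size is $s$, and \emph{irregular} otherwise. The size of an irregular block is not divisible by $s$.

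\begin{lemma}\label{lem:count}
There are at most $2r$ irregular blocks. If there are exactly $2r$, then they can be matched so that any two matched blocks have total size divisible by $s$.
\end{lemma}

\begin{proof}
Let $g$ be the number of blocks. Form a bipartite multigraph on the blocks and the groups. For each component of the solution, it has an edge joining the block and the group that contain this component. The multigraph has $g+b$ vertices and at most $b+r$ edges, so it has at least $g-r$ connected components, which we call \emph{clusters}. Every cluster $C$ contains some number $g_C\ge1$ of blocks, and $\sum_C(g_C-1)\le r$.

The blocks of a cluster cover the same vertices of $T$ as its groups do. Their total size is therefore divisible by $s$, and no cluster has exactly one irregular block. Consequently, $C$ has at most $2(g_C-1)$ irregular blocks. Equality requires that $C$ have either a single block, which is regular, or exactly two blocks, both irregular. Summing over the clusters proves both statements. \qed
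\end{proof}

\begin{lemma}\label{lem:sound}
If $(T,k,b)$ has a solution, then so does the instance of \stp.
\end{lemma}

\begin{proof}
For $0<j<2r$, let $W_j$ be the set of positions $p$ with $(10j+1)s\le p<(10j+9)s$. Call $j$ \emph{good} if some breakpoint $p_j\in W_j$ satisfies $p_j\bmod s\in\Phi_j$. Also call $0$ and $2r$ good, with $p_0=0$ and $p_{2r}=n$.

Since blocks have size less than $2s$, the set $W_j$ contains at least four breakpoints, and hence both ends of at least three blocks. Suppose that one of these blocks is regular. As $s$ is odd, the block has an odd end. This end is open, and $W_j$ is disjoint from $M_i$ for $i\ne j$. So the end lies in $M_j$, and $j$ is good. Thus, if $j$ is not good, at least three irregular blocks have both ends in $W_j$.

Let $j<j'$ be consecutive good indices. If $j'=j+1$, then there is an irregular block between $p_j$ and $p_{j'}$, because $\Phi_j$ and $\Phi_{j'}$ are disjoint. If $j'\ge j+2$, then there are at least $3(j'-j-1)>j'-j$ such blocks. By Lemma~\ref{lem:count}, the total is at most $2r$. Hence all indices are good, and there is exactly one irregular block between $p_{j-1}$ and $p_j$ for each $j\in[2r]$.

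Choose $x_j\in X_j$ with phase $p_j\bmod s$. The $j$th irregular block has size congruent to $\theta_j$ modulo $s$. By Observation~\ref{obs:phase}, the matching given by Lemma~\ref{lem:count} consists of the prescribed pairs, and $d_i+d_j=0$ for each of them. \qed
\end{proof}

Lemmas~\ref{lem:csp}, \ref{lem:complete}, and~\ref{lem:sound} give the following.

\begin{proposition}\label{prop:main}
An instance of \csp\ with $m$ constraints and domain size $q$ can be transformed in polynomial time into an equivalent instance $(T,42m+9,40m+10)$ of \btp, where $T$ is a degree-3 caterpillar with $\Oh(m^2q^2)$ vertices.
\end{proposition}

\begin{theorem}\label{thm:np}
\btp\ is \NP-complete on degree-3 caterpillars. Moreover, {\sc 3-SAT} with $m$ clauses reduces in polynomial time to such instances with $n=\Oh(m^2)$ and $k=\Oh(m)$.
\end{theorem}

\begin{proof}
A solution can be checked in polynomial time. For hardness, take a formula in which each clause has three literals, possibly repeated, numbered $0,1,2$. Use the domain $\{0,1,2\}$. The left variables are the Boolean variables, with nonzero values read as true. The right variables are the clauses. For literal $\ell$ of clause $C$, add a constraint saying that the literal is true if $C$ takes the value $\ell$. These $3m$ constraints are satisfiable exactly when the formula is. Apply Proposition~\ref{prop:main}. \qed
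\end{proof}

\subsection{The Dichotomy}

There are two further hard classes. The case of diameter 4 is due to Feldmann and Foschini~\cite{ff}. One short reduction covers both.

\begin{lemma}\label{lem:spider}
\btp\ is \NP-hard on spiders and on trees of diameter at most 4.
\end{lemma}

\begin{proof}
We reduce from the strongly \NP-hard problem {\sc 3-Partition}~\cite{gj}. Given integers $a_1,\ldots,a_{3h}\in(s/4,s/2)$ with sum $hs$, it asks whether they can be split into $h$ groups of sum $s$. By scaling, assume that $a_i>3h$ for all $i$. To a vertex $z$, attach $s-1$ leaves and trees $A_1,\ldots,A_{3h}$ with $|A_i|=a_i$. Paths attached at an end give a spider, and stars attached at the center give diameter at most 4. Put $b=h+1$ and $k=3h$.

If the numbers can be split, then detaching all the $A_i$ gives a solution. Conversely, in any solution the component of $z$ contains at least $s-3h$ vertices outside the $A_i$, so it contains no $A_i$ entirely. Each of these $3h$ branches thus receives exactly one cut, and none of the $s-1$ leaves is cut off. The component of $z$ then has no room for further vertices. Hence the other components are exactly the $A_i$, and they form $h$ groups of size $s$. \qed
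\end{proof}

For $c\ge3$, define three trees. The tree $F_1(c)$ is a path on $c$ vertices with one leaf attached to each vertex. The tree $F_2(c)$ is the spider with $c$ legs of $c$ edges each. The tree $F_3(c)$ has a root with $c$ children, each of which has $c$ leaf children.

\begin{lemma}\label{lem:poly}
For every fixed $c\ge3$, \gtp\ is solvable in polynomial time on trees that contain no subdivision of $F_1(c)$, $F_2(c)$, or $F_3(c)$.
\end{lemma}

\begin{proof}
Root $T$, and call $v$ \emph{big} if $|T_v|>c^c$. We may assume that the root is big, so the big vertices form a rooted subtree $T^*$. If $v$ is big, then $T_v$ contains a path on $c$ vertices starting at $v$, or a vertex with at least $c$ children. A vertex with $2c$ big children would thus yield a subdivision of $F_2(c)$ or $F_3(c)$. Likewise, a path through $c$ vertices of degree at least 3 would yield a subdivision of $F_1(c)$. It follows that $T^*$ has at most $(2c)^c$ leaves.

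Let $S$ consist of the root, the leaves of $T^*$, and the big vertices of degree at least 3 in $T$. Then $|S|\le(c+1)(2c)^c$. The tree $T^*$ is the union of $|S|-1$ \emph{connectors}: paths between vertices of $S$ whose inner vertices lie outside $S$ and have degree 2 in $T$. The rest of $T$ consists of \emph{twigs}: subtrees with at most $c^c$ vertices, each attached to a vertex of $S$.

For each connector, guess whether it is cut and, if so, guess its first and last cut edges. Call the vertices between these two edges its \emph{free segment}. Next, process the twigs one at a time, trying all ways to cut each twig and the edge above it. Maintain the set of all attainable vectors that record
\begin{itemize}
\item for each $v\in S$, how many vertices of the twigs at $v$ stay connected to $v$; and
\item for each $j\le c^c$, how many components of size $j$ lie inside twigs.
\end{itemize}
There are polynomially many guesses and vectors. A guess and a final vector determine the sizes of all components outside the free segments.

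For each guess and final vector, we fill the groups in order. A state records the unused components that meet $S$, the number of unused twig components of each size, and the unused length of each free segment. There are polynomially many states. The $i$th transition uses up a total size of $s_i$. Its cost is the number of components that it uses, plus the number of free segments from which it takes a nonempty piece. This accounts for all solutions: a free segment can be cut into pieces of any lengths, and several pieces of one segment in the same group can be replaced by a single piece. We accept if some sequence of $b$ transitions has total cost at most $k+1$. \qed
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a class of trees closed under topological minors. If $\mathcal C$ contains all degree-3 caterpillars, all spiders, or all trees of diameter at most 4, then \btp\ is \NP-hard on $\mathcal C$. Otherwise, \gtp\ is solvable in polynomial time on $\mathcal C$.
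\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:np} and Lemma~\ref{lem:spider}. Otherwise, $\mathcal C$ misses one tree from each family. For large enough $c$, these three trees are subtrees of $F_1(c)$, $F_2(c)$, and $F_3(c)$, respectively. So no member of $\mathcal C$ contains a subdivision of any $F_i(c)$, and Lemma~\ref{lem:poly} applies. \qed
\end{proof}

\section{$W[1]$-completeness on Degree-3 Caterpillars}

The budget in Proposition~\ref{prop:main} does not depend on the domain size, so the same construction gives a parameterized reduction.

\begin{theorem}\label{thm:w1}
\btp\ on degree-3 caterpillars is $W[1]$-complete when parameterized by $k$.
\end{theorem}

\begin{proof}
Membership in $W[1]$ is proved in~\cite{an} for all trees. For hardness, we reduce from the $W[1]$-complete problem of deciding whether a graph $G$ has a clique on $h$ vertices~\cite{df}, where $2\le h\le|V(G)|$. Introduce a left variable for each $i\in[h]$, whose value encodes a vertex. Introduce a right variable for each $i<j$ in $[h]$, whose value encodes an ordered pair of adjacent vertices. Two constraints require the entries of this pair to be the values of $i$ and $j$. This is an equivalent instance of \csp\ with $m=h(h-1)$ and $q=|V(G)|^2$. Apply Proposition~\ref{prop:main}. \qed
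\end{proof}

A class of bounded degree misses a star, which is a spider of diameter 2. Theorems~\ref{thm:dichotomy} and~\ref{thm:w1} therefore give:

\begin{corollary}
On a class of trees of bounded degree that is closed under topological minors, \gtp\ and \btp\ are $W[1]$-hard if the class contains all degree-3 caterpillars. Otherwise they are solvable in polynomial time.
\end{corollary}

The parameter in Proposition~\ref{prop:main} is linear in $m$, and there is a reduction in the opposite direction with the same property. It builds on the way component sizes are computed in the membership proof of~\cite{an}.

\begin{theorem}\label{thm:equiv}
Let $g\ge1$ be a computable nondecreasing function. The following are equivalent, where each $f$ denotes some computable function.
\begin{enumerate}
\item \gtp\ is solvable in time $f(k)n^{\Oh(g(\Oh(k)))}$.
\item \btp\ on degree-3 caterpillars is solvable in time $f(k)n^{\Oh(g(\Oh(k)))}$.
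\item \csp\ is solvable in time $f(m)q^{\Oh(g(\Oh(m)))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 2 is a special case of statement 1, and it implies statement 3 by Proposition~\ref{prop:main}.

Assume statement 3. Root $T$ and number its vertices in preorder. A solution with $k'\le k$ cuts is described by the highest vertices $u_0,\ldots,u_{k'}$ of its components, where $u_0$ is the root. Guess $k'$, the assignment of components to groups, and the ordered tree on $\{0,\ldots,k'\}$ induced by the ancestor relation. The number of guesses is bounded in terms of $k$.

Treat the $u_i$ and the component sizes $c_i$ as variables. If $j$ is a child of $i$, require that $u_j$ be a proper descendant of $u_i$. If $j,j'$ are consecutive siblings, require that $u_j+|T_{u_j}|\le u_{j'}$. These conditions make the subtrees of siblings pairwise disjoint, so they enforce the guessed tree. Require also that $c_i=|T_{u_i}|-\sum_j|T_{u_j}|$, summed over the children $j$ of $i$, and that the sizes in each group have the prescribed sum.

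With extra variables for partial sums, these are $\Oh(k)$ conditions, each on at most three variables with values in $\{0,\ldots,n\}$. Introduce a right variable for each condition, ranging over the tuples that satisfy it, and constrain it to agree with the variables of the condition. The result is an instance of \csp\ with $m=\Oh(k)$ and $q=(n+1)^3$. \qed
\end{proof}

\section{The Running Time of \gtp}

We first show that the power of $n$ in the $2^{\Oh(\sqrt n)}$ bound of~\cite{an} is optimal under SH.

\begin{theorem}\label{thm:lower}
Assume SH, and let $0<\eps<1/2$. Then \btp\ on degree-3 caterpillars can be solved neither in time $2^{\Oh(n^{1/2-\eps})}$ nor in time $n^{\Oh(k^{1-\eps})}$.
\end{theorem}

\begin{proof}
Splitting long clauses turns a CNF formula of length $L$ into an equisatisfiable 3-CNF formula with $\Oh(L)$ clauses. Theorem~\ref{thm:np} then gives an instance with $n=\Oh(L^2)$ and $k=\Oh(L)$. Either running time would decide the formula in time $2^{\Oh(L^{1-\eps}\log L)}$, contrary to SH. \qed
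\end{proof}

In the rest of the section we show that the exponent can nevertheless be made sublinear in $k$. Logarithms are to base 2.

\subsection{The Network Subroutine}

A \emph{network} is a loopless directed multigraph whose arcs are called \emph{wires}. Each node has a table that accepts or rejects each assignment of bits to its incident wires. The \emph{value} of the network is the number of assignments of bits to all wires that every table accepts.

The next lemma is a qualitative form of the tensor-contraction results behind~\cite{claude,openai}. We include a proof to keep the paper self-contained. It uses interpolation on the middle layers of the cube, as in Alman and Williams~\cite{aw}, and Barvinok's method for permanents of low rank~\cite{barvinok}.

\begin{lemma}\label{lem:network}
For every $\eta>0$ there is a $\delta>0$ such that the following holds for every fixed $h$. Given $N$ and a network with at most $h$ nodes and at most $N$ wires, in which each node meets at most $\delta N$ wires, the value of the network can be computed in time $\Oh(2^{\eta N})$.
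\end{lemma}

\begin{proof}
Let $a=2^d$ be a large constant, chosen at the end. Put $M=a^3$, $t=a^2$, $Q=\mathbb F_2^M$, and $\delta=|Q|^{-6}/3$.

\smallskip\noindent\emph{Placing the nodes.}
Place the nodes independently at uniformly random points of $Q$. For $u,v\in Q$, the number of wires from $u$ to $v$ has mean at most $N/|Q|^2$. Its variance is at most $2\delta N^2$, because wires without a common node are placed independently. By Chebyshev's inequality, this number exceeds $2N/|Q|^2$ with probability at most $2\delta|Q|^4<|Q|^{-2}$. Hence some placement has at most $\lambda=\lfloor2N/|Q|^2\rfloor$ wires for every ordered pair $(u,v)$. We find one by trying all of the at most $|Q|^h$ placements.

Add dummy wires so that every ordered pair has exactly $\lambda$ wires. There are now $N'\le2N$ wires, and we regard their tails and heads as points of $Q$.

For sets of wires $X,Y$, define $F_u(X,Y)\in\{0,1\}$ as follows. Each node at $u$ reads an outgoing wire as 1 if it lies in $X$, and an incoming wire as 1 if it lies in $Y$. Let $F_u=1$ if all these nodes accept and $X$ contains no dummy wire with tail $u$. If $I$ is the identity matrix indexed by the wires, then the value of the network is
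\begin{equation}\label{eq:value}
Z=\sum_{X,Y}\per I[X,Y]\prod_{u\in Q}F_u(X,Y).
\end{equation}
Here a nonsquare matrix has permanent 0, and the $0\times0$ matrix has permanent 1.

\smallskip\noindent\emph{Shortening the wires.}
For $z\in Q$, let $P_z$ be the $Q\times Q$ permutation matrix of the map $u\mapsto u+z$. If rows are labeled by tails and columns by heads, then $I$ is a direct sum of $\lambda$ copies of each $P_z$. Let $A_z=\sum_{j:z_j=1}P_{e_j}$, where $e_j$ is the $j$th unit vector.

The characters of $Q$, indexed by $\chi\in\{\pm1\}^M$, form a common eigenbasis of these matrices. The eigenvalue of $A_z$ is $\sigma=\sum_{j:z_j=1}\chi_j$, and that of $P_z$ is $(-1)^{(|z|-\sigma)/2}$, where $|z|$ is the Hamming weight. At most $t+1$ values of $\sigma$ satisfy $|\sigma|\le t$. So there is a rational polynomial $g_z$ of degree at most $t$ with $g_z(\sigma)=(-1)^{(|z|-\sigma)/2}$ for all of them. By Chebyshev's inequality, $|\sigma|>t$ for at most a fraction $M/t^2=1/a$ of the characters. Thus $P_z-g_z(A_z)$ has rank at most $|Q|/a$. Moreover, the $(u,v)$ entry of $g_z(A_z)$ is zero if $u$ and $v$ differ in more than $t$ coordinates.

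Taking direct sums, we obtain
\[
I=B+UV,
\]
where $U$ has $R\le N'/a$ columns, and $B(e,e')=0$ unless the tail of $e$ and the head of $e'$ differ in at most $t$ coordinates. All entries come from a fixed finite set of rationals.

\smallskip\noindent\emph{A generating polynomial.}
Introduce variables $\xi_i,\zeta_i$ for $i\in[R]$, and $y_j$ for $j\in[M]$. Put $U_e=\sum_iU(e,i)\xi_i$ and $V_e=\sum_iV(i,e)\zeta_i$. Let $B_{e,e'}=B(e,e')\prod_jy_j$, where the product is over the coordinates in which the tail of $e$ and the head of $e'$ differ.

Let $\Lambda$ be the linear functional that sets each $y_j$ to 1, and maps $\xi^\alpha\zeta^\beta$ to $\prod_i\alpha_i!$ if $\alpha=\beta$ and to 0 otherwise. For all sets of wires $X',Y'$,
\[
\Lambda\Bigl(\prod_{e\in X'}U_e\prod_{e\in Y'}V_e\Bigr)=\per\,(UV)[X',Y'].
\]
To see this, expand both sides over labelings of $X'$ and $Y'$ by $[R]$. If the labels have multiplicities $\alpha$ and $\beta$, then the number of label-preserving bijections from $X'$ to $Y'$ is $\Lambda(\xi^\alpha\zeta^\beta)$. Now define
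\[
G=\sum_{X,Y}\ \prod_{u\in Q}F_u(X,Y)\ \sum_{\mu}\ \prod_{(e,e')\in\mu}B_{e,e'}\prod_{e\in X_\mu}U_e\prod_{e\in Y_\mu}V_e .
\]
Here $\mu\subseteq X\times Y$ ranges over partial matchings, and $X_\mu$ and $Y_\mu$ are the unmatched elements on the two sides. Expanding the permanent of $B+UV$ in~(\ref{eq:value}) gives $Z=\Lambda(G)$.

All polynomials that we use have degree at most $N'$ in $\xi$, in $\zeta$, and in each $y_j$. They therefore have at most $\binom{N'+R}{R}^2(N'+1)^M$ monomials. Their coefficients have polynomially many bits, so one arithmetic operation takes time $2^{\Oh(Nd/a)}N^{\Oh(M)}$.

\smallskip\noindent\emph{Computing $G$.}
A monomial of $G$ has total degree at most $tN'$ in $y$. Hence there is a set $J$ of $d$ coordinates such that its total degree in the $y_j$, $j\in J$, is at most $dtN'/M=dN'/a$. Say that $(e,e')$ \emph{crosses} $J$ if the tail of $e$ and the head of $e'$ differ in a coordinate of $J$. Let $G_J$ be the part of the sum $G$ in which at most $dN'/a$ pairs of $\mu$ cross $J$. The monomial has the same coefficient in $G$ and in $G_J$. It thus suffices to compute $G_J$ for each of the $\binom Md$ sets $J$.

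Enumerate the sets $X_0$ and $Y_0$ of first and second entries of the crossing pairs. There are $2^{\Oh(Nd^2/a)}$ choices. The crossing pairs contribute a permanent of order at most $dN'/a$, in which the entries for noncrossing pairs are set to zero.

Once $X_0$ and $Y_0$ are fixed, the remaining sum factors over the $a$ subcubes obtained by fixing the coordinates in $J$. Indeed, assign an element of $X$ to the subcube of its tail, and an element of $Y$ to the subcube of its head. Then each $F_u$, each noncrossing pair, and each unmatched element involves just one subcube. A subcube has $N'/a$ tails and $N'/a$ heads. Its factor is computed by enumerating which of these are absent, matched, or unmatched, and evaluating a permanent of order at most $N'/a$ for each choice.

By Ryser's formula, a permanent of order $\ell$ takes $2^\ell\ell^{\Oh(1)}$ arithmetic operations. For fixed $a$ and $h$, the total time is therefore $2^{\Oh(Nd^2/a)}$ times a polynomial in $N$, where the constant in the exponent is absolute. Since $d^2/a=d^2/2^d$ tends to 0, a large enough $d$ proves the lemma. \qed
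\end{proof}

\subsection{The Exact Algorithm}

As in~\cite{an}, we describe partial solutions by multisets of sizes. We divide the components of a solution in two ways: by their location in the tree, and by the groups that receive them. The two divisions give the two sides of a bipartite network.

\begin{theorem}\label{thm:algo}
For every $\eps>0$ there is a constant $c$ such that \gtp\ can be solved in time $\Oh((n/k^2)^{\eps k}n^c)$ when $k\le\sqrt n/c$, and in time $\Oh(n^{\eps k+c})$ for all $k$.
\end{theorem}

\begin{proof}
The second bound follows from the first: if $k>\sqrt n/c$, then the algorithm of~\cite{an} takes time $2^{\Oh(\sqrt n)}=\Oh(n^{\eps k})$. We prove the first bound.

Let $\eta=\eps/10$, take $\delta$ from Lemma~\ref{lem:network}, and fix an integer $K\ge\max\{6,2/\delta,4/\eta\}$. If $k<K^2$, then exhaustive search takes polynomial time. By choosing $c$ large, we may thus assume that $k\ge K^2$ and $n/k^2\ge15K^4$. Put
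\[
L=\log(n/k^2),\qquad N=10kL,\qquad g=\lceil(k+1)/K\rceil\le3k/K .
\]
All multisets below consist of positive integers and have sum at most $n$.

\smallskip\noindent\emph{Counting multisets.}
Let $1\le x\le\sqrt n$. Add $0,\ldots,x-1$ to the sorted elements of a multiset of cardinality $x$. This gives $x$ distinct numbers with sum at most $2n$, which can be ordered in $x!$ ways. Hence there are at most $\binom{2n}{x}/x!\le(15n/x^2)^x$ such multisets. Since $x\log(y/x)\le y$ for all $y>0$, we have $x\log(k/x)\le x\log K^2+k/K^2$. The number of bits needed to index the multisets of cardinality $x$ is therefore at most
\begin{equation}\label{eq:bits}
x\log(15K^4n/k^2)+2k/K^2+1\ \le\ 2xL+3k/K^2 .
\end{equation}
In particular, there are at most $(2g+1)2^{2N/K}$ multisets of cardinality at most $2g$.

\smallskip\noindent\emph{Dividing the tree.}
Root $T$. Replace each vertex with $\ell>2$ children by a downward path of $\ell$ vertices, each of which receives one child. The edges of this path may not be cut. Its first vertex has weight 1, as do all un-replaced vertices, and its other vertices have weight 0. Sizes of components become weights in the resulting binary tree $T'$. The \emph{top} of a component is its highest vertex.

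Consider a solution. As long as at least $g$ tops remain, detach a minimal subtree below a vertex that contains at least $g$ of them. Such a subtree contains fewer than $2g$ tops. Together with what is left at the end, this partitions $T'$ into at most $K+1$ connected \emph{pieces}, each with at most $2g$ tops.

We guess the roots of the pieces. For each such root $v$, we guess whether it is a top. If it is not, we also guess the weight of the part of its component that lies in $T'_v$.

Given these guesses, the pieces can be cut independently. A piece assumes the guessed values at the roots of the pieces directly below it, and must produce the guessed value at its own root. By induction from the leaves, all guessed values are then correct. Let $\mathcal A_i$ be the family of multisets of cardinality at most $2g$ that arise in this way as the weights of the components with tops in piece $i$.

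We compute $\mathcal A_i$ bottom-up. At each vertex we store all attainable pairs consisting of the multiset of finished weights and the weight of the unfinished component. Combining two children takes time quadratic in the number of pairs, so the total time is $2^{4N/K}n^{\Oh(1)}\le2^{\eta N}n^{\Oh(1)}$.

\smallskip\noindent\emph{Dividing the groups.}
Let $\Sigma=\{s_1+\cdots+s_i\mid i\in[b]\}$. A multiset with sum $n$ can be grouped as required exactly when it has an ordering whose prefix sums include $\Sigma$. Split such an ordering into $K$ consecutive, possibly empty \emph{runs} of at most $g$ elements each. We guess the prefix sums $0=\tau_0\le\cdots\le\tau_K=n$ at the ends of the runs.

Let $\mathcal B_j$ be the family of multisets of cardinality at most $g$ that have an ordering whose running sum starts at $\tau_{j-1}$, ends at $\tau_j$, and takes every value in $\Sigma\cap[\tau_{j-1},\tau_j]$. Dynamic programming over subsets tests membership in time $2^gn^{\Oh(1)}$. So $\mathcal B_j$ can also be listed in time $2^{\eta N}n^{\Oh(1)}$.

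\smallskip\noindent\emph{The network.}
Finally, we guess the number $k_{ij}$ of components that have their top in piece $i$ and belong to run $j$, subject to
\[
\sum_jk_{ij}\le2g,\qquad \sum_ik_{ij}\le g,\qquad \sum_{i,j}k_{ij}\le k+1 .
\]
The instance has a solution if and only if, for some choice of all the guesses, there are multisets $Y_{ij}$ of cardinality $k_{ij}$ such that
\begin{equation}\label{eq:network}
\biguplus_jY_{ij}\in\mathcal A_i\ \text{ for all }i,\qquad\biguplus_iY_{ij}\in\mathcal B_j\ \text{ for all }j,
\end{equation}
where $\uplus$ adds multiplicities. A solution supplies such multisets by construction. Conversely, the first condition gives a cut with at most $k+1$ components whose sizes form $\biguplus_{i,j}Y_{ij}$, and the second groups this same multiset.

Create a node for every piece and every run. Join piece $i$ to run $j$ by just enough wires to index $Y_{ij}$. The tables reject invalid indices and check~(\ref{eq:network}). By~(\ref{eq:bits}), the number of wires is at most $2(k+1)L+6k\le N$, and each node meets at most
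\[
4gL+6k/K\ \le\ 2N/K\ \le\ \delta N
\]
wires. Lemma~\ref{lem:network}, with $h=2K+1$, decides whether the value is positive in time $\Oh(2^{\eta N})=\Oh((n/k^2)^{\eps k})$. There are $n^{\Oh(K^2)}$ guesses in total, and the theorem follows. \qed
\end{proof}

\end{document}
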